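\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{lmodern,amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Uopt}{U^\star}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\title{How Much Can Tokenisation Save?\\ Approximation Thresholds Beyond APX-Hardness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Given a corpus, a pool of candidate words and a vocabulary budget $K$, what fraction of the optimal compression savings can be guaranteed in polynomial time? Previous work gave guarantees below $1/3$ and excluded only ratios close to $1$. We show that, unless $\mathrm P=\mathrm{NP}$, the answer lies between $(1-e^{-2})/2\approx0.432$ and $2(e-1)/e^2\approx0.465$. When no candidate occurs twice in the same input string, we determine the threshold exactly. It is $1/2$, and it is $\lambda/(1+\lambda)$ when the algorithm may select $\lambda K$ words. Vocabulary selection is therefore strictly harder to approximate than its maximum-coverage relaxation. Our algorithms are deterministic and also apply when every substring is a candidate, where the best previous guarantee was $0.3287$. Our hardness results use a supplied pool, and hold for binary strings and candidates of a single length. They rest on a decoupling lemma for overlapping windows of a random string.
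\end{abstract}

\section{Introduction}
\subsection{Motivation}
A vocabulary is chosen once and then fixes the length of every sequence that a language model reads. Its quality as a compressor can be measured by the number of tokens that remain or by the number that are saved. The first measure admits essentially no worst-case approximation~\cite{ion,bastan,pairmerge}. The second admits constant-factor guarantees, and the natural question is which constant is right.

Maximizing savings resembles maximum coverage, whose threshold is $1-1/e$~\cite{feige}. The difference is that two overlapping token occurrences cannot both be used. We measure the computational cost of this difference.

\subsection{Previous and related work}
Tokenisation is NP-complete~\cite{whittington}, even over bounded alphabets~\cite{kastreva}. Lim et al.~\cite[Problem~1]{lim} defined the problem studied here, in which the vocabulary is selected from a supplied pool of candidates. They proposed the greedy algorithm GreedTok, compared it empirically with the greedy algorithm for the coverage relaxation, and left its guarantee open.

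Ion, Mateiu, Miclaus and Popa~\cite{ion} proved the savings guarantees $(1-1/e)/2$ and $(1-e^{-3})/3$ for two other greedy algorithms. Both are below $0.317$. For a fixed alphabet and unrestricted candidates they obtained an EPTAS. Baliga, Xie and Byju~\cite{greedtok} showed that GreedTok achieves $0.3287$ with unrestricted candidates, and that its own segmentation cannot guarantee more than $0.33862$. They also proved APX-hardness over unbounded alphabets. To our knowledge these are the best previous bounds.

Tempus et al.~\cite{tempus} introduced a linear relaxation and rounded it heuristically. Byte-pair encoding has the tight ratio $(1-e^{-2})/2$~\cite{kozma,bpe}, but against the best sequence of pair merges. That benchmark can be far smaller than the best vocabulary of the same size.

\subsection{Informal problem definition}
The input consists of a list of strings, a pool of candidate words and a budget $K$. We select at most $K$ candidates, and single characters cost nothing. Each string is then cut into as few tokens as possible. The savings are the number of characters minus the number of tokens. Taking all substrings as candidates gives the model DIRECT of~\cite{ion}. An instance is \emph{repeat-free} if no candidate occurs twice in the same input string.

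\subsection{Our results}
The table lists our bounds, for any fixed $\varepsilon>0$ and any fixed integer $\lambda\ge1$. Every ratio is measured against the optimum with $K$ words.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lll}
\toprule
Instances & Polynomial time & NP-hard\\
\midrule
Supplied pool & $(1-e^{-2})/2\approx0.432$ & $2(e-1)/e^2+\varepsilon\approx0.465$\\
Supplied pool, repeat-free & $1/2-\varepsilon$ & $1/2+\varepsilon$\\
The same, with $\lambda K$ words allowed & $\lambda/(1+\lambda)-\varepsilon$ & $\lambda/(1+\lambda)+\varepsilon$\\
All substrings (DIRECT) & $(1-e^{-2})/2$ & not addressed\\
\bottomrule
\end{tabular}
\end{center}
The algorithms are Theorems~\ref{thm:general} and~\ref{thm:free}, and the hardness results are Theorem~\ref{thm:hard}.

Thus no efficient algorithm for the problem of Lim et al.\ can match the coverage ratio $1-1/e$, or even reach $1/2$, unless $\mathrm P=\mathrm{NP}$. Recovering a $1-\varepsilon$ fraction of the optimum requires a vocabulary larger by a factor of order $1/\varepsilon$, whereas $\ln(1/\varepsilon)$ suffices for coverage. Since the hardness holds for binary strings, the fixed-alphabet EPTAS of~\cite{ion} does not extend to supplied pools.

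The main difficulty is that overlapping tokens share most of their letters. A vocabulary can use the shared letters to coordinate its choices and avoid conflicts. We split the information carried by a token between its two end letters, and place the tokens at a random scale. Lemma~\ref{lem:decouple} shows that every vocabulary then behaves like a mixture of independent random selections. What remains is a packing problem for Poisson intervals, which yields the constants.

Several ingredients are adapted from elsewhere. The recursion in Section~\ref{sec:free} is a form of the known $1/2$-guarantee for reusable resources~\cite{rst,baekma}. The recurrence behind $(1-e^{-2})/2$ appears in random-order contention resolution for matchings~\cite{brubach}. Our use of Label Cover is a variant of Feige's reduction~\cite{feige}, and the choice of scale is a standard energy-increment argument.

We do not close the gap between $0.432$ and $0.465$, and we prove no new hardness for unrestricted candidates.

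\section{Preliminaries and Tokenisation Models}
An instance consists of an explicit list $D$ of strings, an explicit pool $\cC$ of words of length at least two, and a budget $K$. We may assume $1\le K\le|\cC|$. For $V\subseteq\cC$, let $\operatorname{tok}(s,V)$ be the least number of words of $V$ and single characters whose concatenation is $s$. Put
\[
U(V)=\sum_{s\in D}\bigl(|s|-\operatorname{tok}(s,V)\bigr),\qquad \Uopt=\max_{V\subseteq\cC,\ |V|\le K}U(V).
\]

An \emph{occurrence} $I$ is an interval of positions in one input that spells a candidate, called its \emph{type}. Its value is $\nu_I=|I|-1$. We write $I\sim J$, and say that $I$ and $J$ \emph{conflict}, if they share a position. In particular $I\sim I$. A \emph{packing} is a set of pairwise disjoint occurrences.

For nonnegative weights $\omega$ on occurrences, let $U_\omega(V)$ be the maximum weight of a packing whose types lie in $V$. It is computable by dynamic programming, and $U=U_\nu$. Our algorithms work for arbitrary nonnegative integer values $\nu_I$, so input multiplicities may be written in binary.

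\section{Polynomial-Time Approximation for Savings}
\subsection{A linear relaxation}
Introduce nonnegative variables $x_I$ for occurrences and $y_t$ for candidates. Let $\LP$ be the maximum of $\sum_I\nu_Ix_I$ subject to
\begin{equation}\label{eq:lp}
\sum_{I\ni p}x_I\le1,\qquad \sum_{I\ni p,\ I\text{ of type }t}x_I\le y_t,\qquad \sum_ty_t=K,
\end{equation}
for all positions $p$ and candidates $t$. Then $\LP\ge\Uopt$. Fix an optimal solution $(x,y)$ of polynomial bit length.

This strengthens the relaxation of~\cite{tempus}, which has $x_I\le y_t$ in place of the middle constraint. The strengthening is needed. Take $K=1$ and $n$ inputs $a_i^{4n}$ over distinct letters. Giving each word $a_i^n$ weight $1/n$ and averaging $n$ shifted parses saves at least $3n(n-1)$ in the weaker relaxation, while $\Uopt<4n$.

\begin{lemma}\label{lem:sample}
There is a random pair $(t,\cZ)$, where $\cZ$ is a packing of occurrences of the candidate $t$, such that $\Pr[I\in\cZ]=x_I/K$ for every occurrence $I$.
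\end{lemma}
\begin{proof}
Choose $t$ with probability $y_t/K$. On the occurrences of $t$, the vector $x/y_t$ has load at most one at each position. Interval matrices are totally unimodular, so this vector is a convex combination of packings. Draw $\cZ$ from that combination.
\end{proof}

\subsection{General deterministic bound}
\begin{theorem}\label{thm:general}
A deterministic polynomial-time algorithm finds $V\subseteq\cC$ with $|V|\le K$ and $U(V)\ge\frac12(1-e^{-2})\,\LP$.
\end{theorem}
\begin{proof}
The algorithm is greedy, but it discounts each occurrence by the conflicts that later steps are expected to cause. Put $\omega^K=\nu$, and for $j=K,\ldots,1$ define
\[
\omega^{j-1}_J=\max\Bigl\{0,\ \omega^j_J-\frac1K\sum_{I\sim J}x_I\min\{\omega^j_I,\omega^j_J\}\Bigr\}.
\]
Start with $V_0=\emptyset$. For $j=1,\ldots,K$, let $V_j=V_{j-1}\cup\{t\}$, where $t\in\cC$ maximizes $U_{\omega^j}(V_{j-1}\cup\{t\})$. Return $V_K$. If $q$ is a common denominator of $x$, then $(Kq)^K$ is a common denominator of all the weights. The running time is therefore polynomial.

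Write $\Lambda_j=\sum_Ix_I\omega^j_I$. We first show that
\begin{equation}\label{eq:step}
U_{\omega^j}(V_j)\ge U_{\omega^{j-1}}(V_{j-1})+\Lambda_j/K.
\end{equation}
Let $\cP$ be a packing attaining $U_{\omega^{j-1}}(V_{j-1})$ whose members all have positive $\omega^{j-1}$-weight. Draw $(t,\cZ)$ from Lemma~\ref{lem:sample}, and form the disjoint union of $\cP$ and $\cZ$. For every conflicting pair $(J,I)\in\cP\times\cZ$, delete the member of smaller $\omega^j$-weight, breaking ties arbitrarily. The survivors form a packing with types in $V_{j-1}\cup\{t\}$. Its expected $\omega^j$-weight is at least
\[
\sum_{J\in\cP}\Bigl(\omega^j_J-\frac1K\sum_{I\sim J}x_I\min\{\omega^j_I,\omega^j_J\}\Bigr)+\frac{\Lambda_j}K
=\sum_{J\in\cP}\omega^{j-1}_J+\frac{\Lambda_j}K.
\]
The greedy choice does at least as well, which proves~\eqref{eq:step}.

In every conflicting pair, one member contains the first position $\operatorname{first}(\cdot)$ of the other. Hence
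\[
\sum_J\sum_{I\sim J}x_Jx_I\min\{\omega^j_I,\omega^j_J\}\le2\sum_Jx_J\omega^j_J\sum_{I\ni\operatorname{first}(J)}x_I\le2\Lambda_j,
\]
so $\Lambda_{j-1}\ge(1-2/K)\Lambda_j$. Since $\Lambda_K=\LP$, summing~\eqref{eq:step} gives, for $K\ge2$,
\[
U(V_K)\ge\frac{\LP}K\sum_{i=0}^{K-1}\Bigl(1-\frac2K\Bigr)^i=\frac{1-(1-2/K)^K}2\,\LP\ge\frac{1-e^{-2}}2\,\LP.
\]
For $K=1$, inequality~\eqref{eq:step} already gives $U(V_1)\ge\LP$.
\end{proof}

\subsection{Repeat-free instances}\label{sec:free}
\begin{theorem}\label{thm:free}
Fix an integer $\lambda\ge1$ and $\varepsilon>0$. On repeat-free instances, a deterministic polynomial-time algorithm finds $V\subseteq\cC$ with $|V|\le\lambda K$ and $U(V)\ge\bigl(\frac\lambda{1+\lambda}-\varepsilon\bigr)\Uopt$.
\end{theorem}
\begin{proof}
If $K<\lambda/\varepsilon^2$, enumerate all vocabularies of size $K$. Otherwise put each candidate $t$ in a set $S$ independently with probability $p_t=\lambda y_t/(1+\lambda y_t)$. Then $\E|S|\le\lambda K$.

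Consider one input. Sort its occurrences $I_1,\ldots,I_r$ by first position, and write $\nu_i,x_i,p_i$ for the corresponding numbers. Let $i^+$ be the first index whose occurrence begins after $I_i$ ends, or $r+1$ if there is none. Define
\[
G_{r+1}=0,\qquad d_i=\max\{0,\nu_i+G_{i^+}-G_{i+1}\},\qquad G_i=G_{i+1}+p_id_i.
\]
Scan the list from index $1$. At index $i$, if $d_i>0$ and the type of $I_i$ is in $S$, take $I_i$ and jump to $i^+$. Otherwise move to $i+1$. The types in the list are distinct, so the resulting packing has expected value $G_1=\sum_jp_jd_j$.

We have $\nu_i\le d_i+\sum_{i<j<i^+}p_jd_j$. For fixed $j$, all occurrences $I_i$ with $i<j<i^+$ contain the first position of $I_j$. Their $x$-values thus sum to at most $1-x_j$. Also $p_j\ge\lambda x_j/(1+\lambda x_j)$, that is, $x_j\le(x_j+1/\lambda)p_j$. Therefore
\[
\sum_ix_i\nu_i\le\sum_j\bigl(x_j+(1-x_j)p_j\bigr)d_j\le\Bigl(1+\frac1\lambda\Bigr)G_1.
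\]
Let $A(S)$ be the total value of the scans over all inputs. We have shown that $\E A(S)\ge\frac\lambda{1+\lambda}\LP$.

Let $V$ consist of the $\lambda K$ words of $S$ that contribute most to $A(S)$, or of all of $S$ if it is smaller. Put $z=\max\{0,|S|-\lambda K\}$. Then $A(S)\le(1+z/(\lambda K))U(V)$. Splitting $V$ into $\lambda$ groups of size at most $K$ shows that $U(V)\le\lambda\LP$. Consequently
\[
U(V)\ge A(S)-\LP\cdot z/K.
\]
Since $\E z\le\sqrt{\operatorname{Var}|S|}\le\sqrt{\lambda K}\le\varepsilon K$, the right side has expectation at least $(\frac\lambda{1+\lambda}-\varepsilon)\LP$.

Finally, keep the set of indices with $d_i>0$ fixed. For any product distribution of $S$, the scan recursion then computes $\E A(S)$, and a counting recursion computes $\E z$. The method of conditional expectations makes the algorithm deterministic.
\end{proof}

\section{Inapproximability of Savings}
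We encode Label Cover by overlapping windows of a random string. We then show that every vocabulary selects these windows almost independently, and bound the number that can be packed.

\subsection{Problem statement and result}
Put $\psi(0)=0$ and
\[
\psi(z)=1-e^{-2z}-\frac{(1-e^{-z})^2}z\quad(z>0),\qquad\text{so that}\quad\psi(1)=\frac{2(e-1)}{e^2}.
\]
\begin{theorem}\label{thm:hard}
Fix an integer $\lambda\ge1$ and $\varepsilon>0$. Given a binary instance whose candidates all have the same length, and a number $T>0$, it is NP-hard to distinguish the following cases.
\begin{itemize}
\item[] \textup{YES:} Some $K$ candidates save at least $T$.
\item[] \textup{NO:} Every set of at most $\lambda K$ candidates saves at most $(\psi(\lambda)+\varepsilon)T$.
\end{itemize}
For repeat-free instances the same holds with $\lambda/(1+\lambda)$ in place of $\psi(\lambda)$.
\end{theorem}

We use the following consequence of the PCP theorem and parallel repetition~\cite{almss,raz,feige}. For every $\delta>0$ there are constants $\alpha,\beta$ for which the following problem is NP-hard. The input is a biregular bipartite graph with sides $\cX,\cY$. Each edge $vu$, with $v\in\cX$ and $u\in\cY$, carries a map $\pi_{vu}:\{0,\ldots,\alpha-1\}\to\{1,\ldots,\beta\}$. A labelling satisfies the edge if $\pi_{vu}$ sends the label of $v$ to the label of $u$. The task is to distinguish instances where some labelling satisfies every edge from those where every labelling satisfies at most a $\delta$ fraction.

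\subsection{Encoding labels by overlapping windows}
The construction has constant integer parameters $m\ge2$ and $N,n,\Delta\ge1$, chosen in Section~\ref{sec:finish}. Set
\[
k=m\alpha\beta,\qquad R=(m+1)\alpha\beta,\qquad L=nR^n.
\]
Let $W=\cX\times\{0,\ldots,\alpha-1\}$ be the set of \emph{payloads}. The alphabet is the group $\Z_Q$ with $Q=\Delta|W|$, and we identify $W$ with a subset of it. For $w\in W$ put
\[
\cC_w=\{z_0z_1\cdots z_L\in\Z_Q^{L+1}:z_0+z_L=w\}.
\]
Each $\cC_w$ has $Q^L$ words, and each word saves $L$ tokens per use. The pool and budget are
\[
\cC=\bigcup_{w\in W}\cC_w,\qquad K=|\cX|\,Q^L.
\]

An input string is generated by the following experiment.
\begin{enumerate}
\item Choose a uniform vertex $u\in\cY$ and a uniform bijection $\sigma:\{1,\ldots,\beta\}\to\{0,\ldots,\beta-1\}$. For each $c\in\{0,\ldots,m-1\}$ and each $b\in\{1,\ldots,\beta\}$, choose an independent uniform neighbour $v_{c,b}$ of $u$. A \emph{slot} is a triple $i=(c,b,a)$ with $\pi_{v_{c,b}u}(a)=b$. There are at most $k$ slots. The payload and index of the slot are
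\[
w_i=(v_{c,b},a),\qquad r_i=\alpha\bigl((m+1)\sigma(b)+c+1\bigr)+a<R.
\]
\item Choose a uniform \emph{scale} $j\in\{0,\ldots,n-1\}$, and put $h=nR^j$ and $P=mL+m\alpha h$. For $0\le c<m$ and $0\le r<R$ define the block
\[
B(c,r)=cL+rh+\{0,\ldots,h-1\}\subseteq\Z_P.
\]
For each slot $i=(c,b,a)$, choose an independent uniform position $s_i$ in $B_i=B(c,r_i)$.
\item Choose a uniform cyclic word $X\in\Z_Q^{\Z_P}$. For each slot $i$, overwrite the letter at $s_i+L$ by $w_i-X_{s_i}$.
\item Output $N$ consecutive copies of the resulting word, read from position $0$.
\end{enumerate}
The \emph{window} at $s$ consists of the positions $s,\ldots,s+L$. The window at $s_i$ is called \emph{planted}. In the periodic extension of the word, the planted windows of the slots $(c,\cdot,\cdot)$ in copy $t\ge0$ form \emph{layer} $tm+c$.

\begin{lemma}[Geometry]\label{lem:geometry}\leavevmode
\begin{enumerate}
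\item[(a)] The start blocks $B_i$ and the end blocks $B_i+L$ are all pairwise disjoint. In particular, the window at $s_i$ spells a word of $\cC_{w_i}$.
\item[(b)] A window that starts outside $B_i$ does not meet both $B_i$ and $B_i+L$.
\item[(c)] Windows in the same layer conflict, and windows whose layers differ by at least two do not. A window with label $b$ in one layer and a window with label $b'$ in the next are disjoint if and only if $\sigma(b)\le\sigma(b')$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $Rh\le L$, the blocks $B(c,r)$ are pairwise disjoint. Let $c'=(c+1)\bmod m$. The end block of the slot $(c,b,a)$ is
\[
B\bigl(c',\ \alpha((m+1)\sigma(b)+c')+a\bigr).
\]
For $c=m-1$ this uses $P=mL+m\alpha h$. The start block of a slot $(c',b',a')$ has index $\alpha((m+1)\sigma(b')+c'+1)+a'$. These two indices are never equal, and the second is larger exactly when $\sigma(b')\ge\sigma(b)$. This proves (a) and the last claim of (c). Two starts in the same layer differ by less than $L$. Starts whose layers differ by at least two differ by more than $L$. This proves the rest of (c).

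For (b), a window that passes forward from $B_i$ to $B_i+L$ must start in $B_i$. Passing forward from $B_i+L$ to $B_i$ takes at least $P-L-h+1>L$ steps.
\end{proof}

Call an outcome \emph{clean} if no unplanted window spells a candidate and the planted windows of different slots spell different words. Given Steps 1 and 2, any two letters of the cyclic word are independent and uniform unless their positions are $s_i,s_i+L$ for some $i$. Since $P\le(m+1)L$, an outcome fails to be clean with probability at most
\[
\eta_0=\bigl((m+1)L+k^2\bigr)/\Delta.
\]
The corpus $D$ lists the strings of all clean outcomes, with multiplicities proportional to their probabilities. If $d$ is the degree of the vertices in $\cY$, these probabilities have the common denominator $|\cY|\,d^{m\beta}\beta!\,nL^kQ^{(m+1)L}$. The instance thus has polynomial size and can be built in polynomial time. It is repeat-free when $N=1$. Put
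\[
T=(Nm-1)L\,|D|.
\]

Suppose that a labelling $\operatorname{lab}$ satisfies every edge. Select the union of the sets $\cC_{(v,\operatorname{lab}(v))}$ over $v\in\cX$, which has $K$ words. In each string, every layer has a selected planted window with label $b=\operatorname{lab}(u)$. These windows are pairwise disjoint by Lemma~\ref{lem:geometry}(c). Those in the layers $0,\ldots,Nm-2$ lie inside the string. Hence the savings are at least $T$.

\subsection{Decoupling the windows}
Fix any $V\subseteq\cC$, and let $\rho(w)=Q^{-L}|V\cap\cC_w|$. Let $Z_i$ indicate that the planted window of slot $i$ spells a word of $V$. We consider the experiment without conditioning on cleanness.

\begin{lemma}[Decoupling]\label{lem:decouple}
For each scale $j$ there are independent random functions $g_0,\ldots,g_{m-1}:W\to[0,1]$, whose laws depend only on $V$ and $j$, with $\E g_c(w)=\rho(w)$ and the following property. Fix the outcome of Step~1. Given the functions, let $Z'_i$, for the slots $i=(c,b,a)$, be independent Bernoulli variables with means $g_c(w_i)$. Then the total variation distance between $(Z_i)$ and $(Z'_i)$, averaged over $j$, is at most
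\[
\eta_1=2^{k+1}k\sqrt{R/n}.
\]
\end{lemma}
\begin{proof}
For a cyclic word $X$ define
\[
f_{w,s}(X)=\mathbf 1\bigl[X_sX_{s+1}\cdots X_{s+L-1}\,(w-X_s)\in V\bigr].
\]
For uniform $X$ this has mean $\rho(w)$. Let $F_{c,r,w}$ be the average of $f_{w,s}$ over $s\in B(c,r)$. Fix a possible value $(\zeta_i)$ of $(Z_i)$. Put $\phi_i(z)=z$ if $\zeta_i=1$, and $\phi_i(z)=1-z$ otherwise.

\smallskip
\emph{Removing the overwrites.} We claim that at each scale
\begin{equation}\label{eq:unplant}
\Bigl|\Pr[Z=\zeta]-\E\prod_{i=(c,b,a)}\phi_i\bigl(F_{c,r_i,w_i}(X)\bigr)\Bigr|\le\frac k{\sqrt h},
\end{equation}
where $X$ is uniform. Number the slots, and let $X^{(i)}$ be $X$ after the first $i$ overwrites. Consider
\[
E_i=\E\prod_l\phi_l\bigl(f_{w_l,s_l}(X^{(i)})\bigr).
\]
After all overwrites this equals $\Pr[Z=\zeta]$. For $i=0$ it equals the expectation in~\eqref{eq:unplant}, because the $s_l$ are independent. It suffices to prove $|E_i-E_{i-1}|\le h^{-1/2}$.

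Fix $s_l$ for all $l\ne i$, and view the product in $E_{i-1}$ as a function of $X$ and $s_i$. Write it as $HH'$, where $H$ collects the factors $l\ne i$ whose windows meet $B_i+L$. By Lemma~\ref{lem:geometry}(a) and (b), $H$ depends neither on $s_i$ nor on the letters in $B_i$. Put $p=s_i+L$. Among the letters in $B_i+L$, the function $H'$ depends only on those before $p$. Overwrite $i$ therefore leaves $H'$ unchanged, and substitutes $w_i-X_{s_i}$ for $X_p$ in $H$.

For $q\in B_i+L$, let $M_q$ be $H$ averaged over the letters of $B_i+L$ after $q$. Let $M_q^-$ be $M_q$ averaged also over $X_q$. Let $\widetilde M_p$ be $M_p$ with $w_i-X_{s_i}$ substituted for $X_p$. For fixed $s_i$, the two expectations being compared are $\E[H'M_p]$ and $\E[H'\widetilde M_p]$.

The letter $w_i-X_{s_i}$ is uniform and independent of all the letters on which $M_p$ depends. Hence $(\widetilde M_p,M_p^-)$ has the same law as $(M_p,M_p^-)$. As $0\le H'\le1$, the two expectations differ by at most $2\|M_p-M_p^-\|_2$. The functions $M_q-M_q^-$ are martingale differences of $H\in[0,1]$, so their squared norms sum to at most $1/4$. Finally, $p$ is uniform among the $h$ positions of $B_i+L$. Averaging over $p$ gives the bound $h^{-1/2}$ and proves~\eqref{eq:unplant}.

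\smallskip
\emph{Removing the dependence on the index.} Fix $w$ and $c$. Let $\bar F_{c,w}$ be the average of $F_{c,r,w}$ over $0\le r<R$, and put $d_r=\|F_{c,r,w}-\bar F_{c,w}\|_2$. For independent uniform letters on the infinite line, let $\kappa_j\in[0,1]$ be the squared norm of the average of $f_{w,s}$ over $nR^j$ consecutive positions $s$. By stationarity, it does not matter which positions are used. The function $\bar F_{c,w}$ reads fewer than $2L<P$ consecutive letters, so the same norms apply on the cycle. At scale $j$ we obtain
\[
\frac1R\sum_{r=0}^{R-1}d_r^2=\kappa_j-\kappa_{j+1}.
\]
The right side telescopes over $j$. Thus, for each fixed $r$, the average of $d_r$ over the scales is at most $\sqrt{R/n}$.

\smallskip
\emph{Separating the layers.} The function $F_{c,0,w}$ reads only positions in the arc $A_c$, and $F_{c,R-1,w}$ only positions in the arc $A'_c$, where
\[
A_c=cL+[0,\,L+h),\qquad A'_c=cL+[(R-1)h,\,L+Rh).
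\]
Let $\E_A$ denote conditional expectation given the letters in $A$, and define
\[
g_c(w)=\E_{A_c\cap A'_c}\bar F_{c,w}=\E_{A_c}\E_{A'_c}\bar F_{c,w}.
\]
This has mean $\rho(w)$. We have $A_c\cap A'_c\subseteq cL+(R-1)h+[0,L)$, and these $m$ arcs are disjoint. The functions $g_c$ are therefore independent. Conditional expectations are orthogonal projections, so
\[
\|\bar F_{c,w}-g_c(w)\|_2\le\|\bar F_{c,w}-\E_{A_c}\bar F_{c,w}\|_2+\|\bar F_{c,w}-\E_{A'_c}\bar F_{c,w}\|_2\le d_0+d_{R-1}.
\]
Replacing each $F_{c,r_i,w_i}$ in~\eqref{eq:unplant} by $g_c(w_i)$ thus changes the expectation by at most $3k\sqrt{R/n}$, on average over $j$. The new expectation is $\Pr[Z'=\zeta]$. Since $h\ge n$, the average error for each $\zeta$ is at most $4k\sqrt{R/n}$. Sum over the at most $2^k$ values of $\zeta$ and divide by two.
\end{proof}

\subsection{Decoding a vocabulary}
Now suppose that no labelling satisfies more than a $\delta$ fraction of the edges, and that $|V|\le\lambda K$. Write $v\sim u$ for a uniform neighbour of $u$, and put
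\[
\lambda_u=\E_{v\sim u}\sum_a\rho(v,a).
\]
Biregularity gives $\E_u\lambda_u=|V|/K\le\lambda$.

Call $(c,b)$ \emph{active} if $Z_i=1$ for some slot $i=(c,b,a)$. The \emph{score} of an outcome is the largest number of pairwise disjoint planted windows from $V$ in the layers $0,\ldots,Nm-1$. It is at most $Nm$. By Lemma~\ref{lem:geometry}(c), it is determined by $\sigma$ and the active pairs. A clean string saves at most $L$ times its score.

For $\mu=(\mu_0,\ldots,\mu_{m-1})$, take independent Poisson processes $\Pi_c$ on $[0,1)$ with rates $\mu_c$. Let $\Phi(\mu)$ be the expected maximum number of pairwise disjoint intervals in the family
\[
\bigl\{[\gamma+\theta,\ \gamma+\theta+1):\ 0\le\gamma<Nm,\ \ \theta\in\Pi_{\gamma\bmod m}\bigr\}.
\]

\begin{lemma}[Poisson comparison]\label{lem:poisson}
There are random rates $\mu_0,\ldots,\mu_{m-1}$ that, given $(u,j)$, are independent and have means at most $\lambda_u$, such that the expected score is at most
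\[
\E\,\Phi(\mu)+Nm(\eta_1+\eta_2),\qquad \eta_2=2m\lambda\delta^{1/4}.
\]
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:decouple}, replacing $Z$ by $Z'$ changes the expected score by at most $Nm\eta_1$. Condition on $u$, $j$ and the functions $g_c$. The pairs $(c,b)$ are now active independently of each other and of $\sigma$, with probabilities
\[
p_{c,b}=\E_{v\sim u}\Bigl[1-\prod_{a:\pi_{vu}(a)=b}\bigl(1-g_c(v,a)\bigr)\Bigr].
\]
Put $\mu_c=\sum_bp_{c,b}$ and $\ell_c(v)=\sum_ag_c(v,a)$. Then $\mu_c\le\E_{v\sim u}\ell_c(v)$. This gives the claimed means, and independence follows from that of the $g_c$.

We next show that the individual probabilities are small. Fix $c$ and $g_c$. Give each $u$ a label $b(u)$ that maximizes $p_{c,b}$. Give each $v$ with $\ell_c(v)>0$ the label $a$ with probability $g_c(v,a)/\ell_c(v)$. For an edge $vu$, let $\xi_{vu}$ be the sum of $g_c(v,a)$ over all $a$ with $\pi_{vu}(a)=b(u)$. Soundness gives $\E_{vu}[\xi_{vu}/\ell_c(v)]\le\delta$, where $0/0=0$. By Cauchy--Schwarz,
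\[
\E_u\max_bp_{c,b}\le\E_{vu}\min\{1,\xi_{vu}\}\le\E_{vu}\sqrt{\xi_{vu}}\le\sqrt{\delta\,\E_v\ell_c(v)}.
\]
Averaging over $j$ and $g_c$ yields $\E\max_bp_{c,b}\le\sqrt{\delta\lambda}$.

Generate $\sigma$ by sorting independent uniform points $\theta_b\in[0,1)$. Put $\theta_b$ in the $c$th point set when $(c,b)$ is active. By Lemma~\ref{lem:geometry}(c), the score is the packing number in the definition of $\Phi$, computed from these point sets. For each $b$, couple the activity indicators with independent Poisson counts of means $p_{c,b}$. The Poisson points receive independent uniform positions, and a single point may use the position $\theta_b$. The two constructions agree for $b$ unless some count differs from its indicator or the total count exceeds one. This has probability at most
\[
\sum_cp_{c,b}^2+\frac12\Bigl(\sum_cp_{c,b}\Bigr)^2\le2\Bigl(\sum_cp_{c,b}\Bigr)^2.
\]
Over all $b$, the Poisson points form the processes $\Pi_c$. The coupling fails with conditional probability at most $\min\{1,\,2(\sum_c\max_bp_{c,b})(\sum_c\mu_c)\}$. Using $\min\{1,z\}\le\sqrt z$ and Cauchy--Schwarz, its overall failure probability is at most $(2\cdot m\sqrt{\delta\lambda}\cdot m\lambda)^{1/2}\le\eta_2$.
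\end{proof}

\subsection{Packing Poisson intervals}
The repeat-free construction uses one copy of a word with many layers. The general construction uses many copies of a word with two layers. In both lemmas, $\mu$ is the random vector of Lemma~\ref{lem:poisson}.

\begin{lemma}\label{lem:line}
If $N=1$, then $\E\,\Phi(\mu)\le(m+1)\lambda/(1+\lambda)$.
\end{lemma}
\begin{proof}
A packing uses at most one interval from each layer. Fix all processes except $\Pi_c$. The packing number equals its value without layer $c$, plus one if $\Pi_c$ meets a certain fixed set. That event has probability $1-e^{-a\mu_c}$ for some $a\ge0$. Hence $\Phi$ is nondecreasing and concave in each coordinate separately. Conditional independence and Jensen's inequality give $\E\,\Phi(\mu)\le\E_u\Phi(\lambda_u,\ldots,\lambda_u)$.

When all rates equal $z$, the left endpoints form a Poisson process of rate $z$ on $[0,m)$. Taking the first available interval at each step is optimal. If this procedure takes $Y$ intervals, it spends time at most $m+1-Y$ waiting in $[0,m)$. It takes intervals at rate $z$ while waiting, so $\E Y\le z(m+1-\E Y)$. Thus $\Phi(z,\ldots,z)\le(m+1)z/(1+z)$. This bound is increasing and concave in $z$, and $\E_u\lambda_u\le\lambda$.
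\end{proof}

\begin{lemma}\label{lem:cycle}
If $m=2$, then $\E\,\Phi(\mu)\le2N\psi(\lambda)+1$.
\end{lemma}
\begin{proof}
First fix the rates. Colour the points of $\Pi_0$ and $\Pi_1$ by their process and sort them. Let $\varrho$ be the number of monochromatic runs. Let $r$ be the largest odd integer not exceeding $\varrho$, with $r=0$ if there are no points.

\smallskip
\emph{The packing number is at most $2Nr/(r+1)+1$.} Assume $\varrho\ge1$. Consecutive layers used by a packing give an increasing sequence of points with alternating colours. Such a sequence has at most $\varrho$ terms, and it can have $\varrho$ terms only if it starts with the colour of the first run. So, whether $\varrho$ is odd or even, there is a parity such that no $r+1$ consecutive layers starting at that parity are all used. Since $r+1$ is even, we can cut the layers into consecutive groups of this kind, starting at layer $0$ or $1$. There are at least $\lfloor(2N-1)/(r+1)\rfloor\ge2N/(r+1)-1$ full groups, and each contains an unused layer.

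\smallskip
\emph{Equal rates are the extreme case.} Put $z=(\mu_0+\mu_1)/2$ and $d=|\mu_0-\mu_1|/2$. The event $r\ge2i+1$ says that the first point and the next $2i$ colour changes all occur before time $1$. The time needed is an exponential variable of rate $2z$, plus $i$ independent copies of a sum of two independent exponential variables of rates $\mu_0$ and $\mu_1$. Such a sum exceeds $t$ with probability
\[
e^{-zt}\bigl(\cosh(dt)+z\sinh(dt)/d\bigr),
\]
interpreted by continuity at $d=0$. This is smallest at $d=0$. For fixed $z$, the variable $r$ is therefore stochastically largest when $\mu_0=\mu_1=z$.

\smallskip
\emph{The value for equal rates.} Given $q\ge1$ points, $\varrho-1$ is binomial with parameters $q-1$ and $1/2$. For odd $i$, the probability that $\varrho\in\{i,i+1\}$ is then $2^{1-q}\binom qi$. Averaging over a Poisson variable $q$ of mean $2z$ gives $\Pr[r=i]=2e^{-z}z^i/i!$. Hence
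\[
\E\frac r{r+1}=2e^{-z}\Bigl(\sinh z-\frac{\cosh z-1}z\Bigr)=\psi(z).
\]
We conclude that $\Phi(\mu_0,\mu_1)\le2N\psi((\mu_0+\mu_1)/2)+1$.

\smallskip
It remains to check that $\psi$ is increasing and concave. With $\chi=e^z-1-z-z^2/2$, differentiation gives
\[
\psi'(z)=e^{-2z}\Bigl(1+\frac{(e^z-1-z)^2}{z^2}\Bigr),\qquad
\psi''(z)=-\frac{2e^{-2z}}{z^3}\Bigl(z^3-\frac{z^4}4+\chi^2\Bigr).
\]
The last bracket is nonnegative. This is clear for $z\le4$, and for $z>4$ it follows from $\chi\ge z^3/6\ge z^2/2$. Since $\E(\mu_0+\mu_1)/2\le\lambda$, Jensen's inequality completes the proof.
\end{proof}

\subsection{Choice of parameters and binary encoding}\label{sec:finish}
Conditioning on cleanness changes the expected score by at most $Nm\eta_0$. In the NO case, Lemma~\ref{lem:poisson} therefore gives
\[
\frac{U(V)}T\le\frac{\E\,\Phi(\mu)+Nm(\eta_0+\eta_1+\eta_2)}{Nm-1}\qquad\text{whenever }|V|\le\lambda K.
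\]
For the general statement, take $m=2$ and $N$ large, and apply Lemma~\ref{lem:cycle}. For the repeat-free statement, take $N=1$ and $m$ large, and apply Lemma~\ref{lem:line}. In each case $\E\,\Phi(\mu)/(Nm-1)$ is then at most the claimed constant plus $\varepsilon/2$.

Next choose $\delta$ so that $\eta_2\le\varepsilon/12$. This fixes $\alpha,\beta,k$ and $R$. Choose $n$ so that $\eta_1\le\varepsilon/12$, which fixes $L$. Finally choose $\Delta$ so that $\eta_0\le\min\{\varepsilon/12,1/2\}$. All these parameters depend only on $\lambda$ and $\varepsilon$. Since $Nm/(Nm-1)\le2$, we obtain the required gap over the alphabet $\Z_Q$.

Let $\ell=\lceil\log_2Q\rceil$, and replace the letter with binary digits $b_1\cdots b_\ell$ by
\[
110\;b_10\;b_20\cdots b_\ell0
\]
in every input and candidate. The word $11$ occurs only at the start of a codeword. Occurrences of encoded candidates thus correspond exactly to the original occurrences, with the same conflicts. All candidates still have one common length, so all savings are multiplied by the same factor. Repeat-freeness is preserved. Scaling $T$ by that factor completes the proof of Theorem~\ref{thm:hard}.\qed

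\medskip
In the YES case, all occurrences of the selected words are pairwise disjoint. Longest-match parsing therefore attains the same savings, and it can never exceed optimal parsing in the NO case. Theorem~\ref{thm:hard} consequently holds for longest-match tokenisers as well.

\section{Conclusions and Open Problems}
\subsection{Conclusions}
Unless $\mathrm P=\mathrm{NP}$, the best polynomial-time guarantee for selecting a vocabulary from a pool lies between $(1-e^{-2})/2$ and $2(e-1)/e^2$. For repeat-free instances the threshold is exactly $1/2$, and the trade-off with vocabulary size is $\lambda/(1+\lambda)$. Conflicts between occurrences make the problem strictly harder than coverage, and repeated occurrences within a string make it strictly harder again.

\subsection{Open problems}
The first question is whether $2(e-1)/e^2$ is the exact threshold for general pools. The second concerns unrestricted candidates over unbounded alphabets. Our reduction fails there, because deleting an end letter of a candidate erases its payload while keeping almost all of its saving. Can an algorithm exploit such shortened words to exceed $1/2$? Finally, the thresholds for merge-based savings remain unknown.

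\end{document}
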